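\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}
\def\bZ{\mathbb Z}\def\bT{\mathbb T}\def\bE{\mathbb E}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cR{\mathcal R}
\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\fM{\mathfrak M}\def\fm{\mathfrak m}

\begin{document}
\title[Roth--Waring--Goldbach for shifted primes]{Roth--Waring--Goldbach for shifted primes, in linearly many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\ne0$ and $d\ge21$. We show that every set of primes of positive relative density contains a solution, in distinct primes, to any equation $c_1(p_1+a)^d+\dots+c_s(p_s+a)^d=0$ whose coefficients sum to zero, provided that $s\ge7d$. Earlier theorems on dense sets of primes require about $d^2$ variables. The unshifted case $a=0$ is not covered.
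\end{abstract}
\maketitle

\section{Introduction}

For ninety years, the best upper bound for $G(d)$ in Waring's problem had order $d\log d$. Chow and Dietmann \cite{CD} have now shown that $G(d)\ll d$, and Davidson \cite{Dav} has refined their method to give $G(d)<6.873d$. These proofs confine the variables to integers with many prime factors of prescribed sizes, so they say nothing directly about primes. In the Waring--Goldbach problem about $4d\log d$ summands are known to suffice \cite{KW}, and this relies on taking primes of widely different sizes.

In problems of Roth type \cite{Rot} the variables lie in a given dense set, so we choose neither their sizes nor their factorisations. Green \cite{Gre} introduced the transference principle to prove Roth's theorem in the primes, and Browning and Prendiville \cite{BP} adapted it to squares. Chow \cite{Cho} then proved that dense sets of primes contain nontrivial solutions to diagonal equations of degree $d$, with coefficients summing to zero, in $d^2+1$ or more variables. Chapman and Chow \cite{CC} treated more general polynomials at prime arguments, in $(1+o(1))d^2$ variables; see \cite{CPV} for an alternative to transference. The quadratic threshold arises because the primes are majorised by the integers, and the required mean value is then deduced from Vinogradov's mean value theorem \cite{BDG}. For colourings of the integers, Chow, Lindqvist and Prendiville \cite{CLP} avoided it by using smooth numbers. We show that a linear number of variables suffices for dense sets of shifted primes.

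Let $d\ge2$ and $a\ne0$ be integers, and let $c_1,\dots,c_s$ be nonzero integers with
\begin{equation}\label{zerosum}
c_1+\dots+c_s=0.
\end{equation}
Let $A$ be a set of primes up to $X$ containing no solution to
\begin{equation}\label{eqn}
c_1(p_1+a)^d+\dots+c_s(p_s+a)^d=0
\end{equation}
in which $p_1,\dots,p_s$ are pairwise distinct.

\begin{thm}\label{thm1}
Suppose that $d\ge21$ and $s\ge7d$, or that $d\le20$ and $s\ge d^2+1$. Then there is $\kappa=\kappa(a,\mathbf c,d)>0$ such that
\begin{equation}\label{bound}
|A|\ll_{a,\mathbf c,d}\frac X{\log X}\exp\bigl(-\kappa(\log\log\log X)^{1/7}\bigr).
\end{equation}
\end{thm}

Standard heuristics suggest that a general equation of this shape needs more than $d$ variables, so the order of magnitude should be correct. The saving in \eqref{bound} may be compared with the power of $\log\log\log\log X$ saved in \cite{Cho}.

We stress that \emph{we have not been able to treat $a=0$}, which is the equation studied in \cite{Cho}. Our proof uses the divisors of $p+a$, and it breaks down completely without a shift. Sharp $\ell^p$-improving estimates for $d$th powers, which bear on the unshifted problem, have just been announced by Huang and Yu \cite{HY}. We make no use of them.

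The number of variables is governed by one mean value. Call a tuple $(v_1,\dots,v_r;\omega)$ of positive reals a \emph{marking} if the intervals $(v_i,(1+\omega)v_i]$ are pairwise disjoint and, with $v=v_1+\dots+v_r$,
\begin{equation}\label{marking}
(1+\omega)v<1,\qquad 1-v<\min_i v_i.
\end{equation}
For example, $(2/3;1/4)$ is a marking. Given a marking, put
\[
\cD(Y)=\{p_1\cdots p_r:\ Y^{v_i}<p_i\le Y^{(1+\omega)v_i}\ (1\le i\le r)\},
\]
and let $\cR(Y)$ be the set of positive integers $x\le Y$ that have a divisor in $\cD(Y)$. Sets of this kind were introduced in \cite{CD}. Ours are the `marked roots' of \cite{Dav}.

\begin{thm}\label{thm2}
Let $t\ge d$ be an integer. Suppose that, for some marking and every $\eps>0$, the equation
\begin{equation}\label{hyp}
x_1^d+\dots+x_t^d=x_{t+1}^d+\dots+x_{2t}^d
\end{equation}
has $O_\eps(Y^{2t-d+\eps})$ solutions in $\cR(Y)^{2t}$. If $s>2t$ then \eqref{bound} holds, with constants that may also depend on the marking.
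\end{thm}

Theorem \ref{thm1} follows. For $d\ge21$, Davidson \cite[\S\S2, 5, 6]{Dav} constructs a marking and an even integer $S$, with $4d<S<6.873d$, for which
\[
\int_\bT\Bigl|\sum_{x\in\cR(Y)}e(\alpha x^d)\Bigr|^S\d\alpha\ll_d Y^{S-d}.
\]
We take $t=S/2$. For $d\le20$ we take any marking and $t=\lfloor d^2/2\rfloor$. With this $t$, the equation \eqref{hyp} has $O(Y^{2t-d+\eps})$ solutions even in unrestricted positive integers up to $Y$; see \cite[\S1]{Cho}.

We now describe the proof of Theorem \ref{thm2}. The set $A$ might contain no prime $p$ for which $p+a$ is marked. However, the equation is homogeneous in the numbers $p_i+a$, so it is enough to solve it with $p_i+a=mx_i$, where the $x_i$ are marked and $m$ is common to all of them. At any one scale, a positive proportion of shifted primes have a marked divisor, and widely separated scales behave independently. Using $J$ scales we therefore capture all but a proportion $e^{-\Omega(J)}$ of the primes. This leads to a scale $Y$ and a multiplier $m$ for which $mx-a\in A$ for many $x\in\cR(Y)$. The scale depends on the density of $A$, but the mean value required is the same at every scale, so the number of variables does not.

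The modulus $m$ is far too large for us to know how the primes $mx-a$ are distributed. We need only an upper bound sieve, which costs a factor $\log X/\log Y=e^{O(J)}$ in the density. The Fourier transform of the resulting majorant can be estimated with a power saving, by summing over the free cofactor in a marked integer. The transference argument of \cite{Gre,BP,Cho} then applies.

In \S\ref{divisors} we find marked divisors of shifted primes, and in \S\ref{W} we construct the majorant. Its Fourier transform is studied in \S\ref{exp} and \S\ref{decay}. The restriction estimate is proved in \S\ref{restriction}, solutions with a repeated coordinate are bounded in \S\ref{trivial}, and the proof is completed in \S\ref{density}.

We write $\bT=\mathbb R/\bZ$, $e(\theta)=e^{2\pi i\theta}$, $[N]=\{1,\dots,N\}$ and $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. The distance from $\theta$ to the nearest integer is $\|\theta\|$, and $p$ always denotes a prime. A statement involving $\eps$ is asserted for every $\eps>0$. Put
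\[
L=\log X,\qquad J=\lfloor\kappa_0(\log\log L)^{1/7}\rfloor,
\]
where $\kappa_0\in(0,1)$ will be chosen at the very end. Implied constants, and the positive constants $\kappa_1,\kappa_2,C_1,C_2,\dots$, may depend on $\eps$ and on the data in Theorem \ref{thm2}, but not on $\kappa_0$. We assume that $X$ is large in terms of all of these, including $\kappa_0$.

\section{Marked divisors}\label{divisors}

Fix a marking as in Theorem \ref{thm2}, and put $\xi=1-(1+\omega)v$. By \eqref{marking},
\[
0<\xi<\min\{1/2,v_1,\dots,v_r\}.
\]
Each $D\in\cD(Y)$ satisfies $Y^v<D\le Y^{1-\xi}$, and its prime factors exceed $Y^\xi$. If $D$ divides $x\le Y$ then $x/D<Y^{v_i}$ for every $i$. Hence each $x\in\cR(Y)$ has exactly one divisor in $\cD(Y)$.

Choose $\zeta\in(0,\xi/2)$ with $(1-\zeta)(1+\omega)\ge1+\omega/2$. For large $P$, let $\cB(P)$ be the set of products $x=p_0p_1\cdots p_r$ such that
\[
P^{v_i}<p_i\le P^{(1+\omega/2)v_i}\quad(1\le i\le r),\qquad P^{1-\zeta}<x\le P.
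\]
These conditions force $P^{\xi/2}<p_0<P^{1-v}$. Thus $x$ is squarefree, it determines $p_0,\dots,p_r$, and its prime factors lie in $(P^{\xi/2},P]$. The choice of $\zeta$ ensures that
\begin{equation}\label{nest}
x\in\cR(Y)\qquad\text{whenever }x\in\cB(P)\text{ and }x\le Y\le P.
\end{equation}

Put
\[
M(P)=\sum_{x\in\cB(P)}\frac1{\varphi(x)},\qquad V(P)=\sum_{x,x'\in\cB(P)}\frac1{\varphi([x,x'])}.
\]
For fixed $p_1,\dots,p_r$, Mertens's theorem shows that the sum of $1/p_0$ is at least $\zeta+o(1)$. Summing over the other primes gives $M(P)\gg1$. Next, $[x,x']$ is a product of at most $2r+2$ distinct primes from $(P^{\xi/2},P]$, and each such product arises from $O(1)$ pairs. The reciprocals of these primes have bounded sum, so
\begin{equation}\label{MV}
1\ll M(P)\le V(P)\ll1.
\end{equation}

We use the scales
\[
P_j=X^{(\xi/4)^j}\qquad(1\le j\le J).
\]
The intervals $(P_j^{\xi/2},P_j]$ are pairwise disjoint. Moreover $\prod_jP_j^2\le X^{2/7}$ and $\log P_J\ge L/\log L$.

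\begin{lemma}\label{cover}
For all but $O(e^{-\kappa_1J}X/L)$ primes $p\le X$, the integer $p+a$ has a divisor in $\cB(P_1)\cup\dots\cup\cB(P_J)$.
\end{lemma}

\begin{proof}
Let $Z_j(n)$ be the number of divisors of $n$ in $\cB(P_j)$, and put
\[
\Psi(n)=\prod_{j\le J}\Bigl(1-\frac{M(P_j)}{V(P_j)}Z_j(n)\Bigr)^2.
\]
Then $\Psi\ge0$, and $\Psi(p+a)=1$ for every exceptional prime $p$. Expanding gives $\Psi(n)=\sum_{\ell\mid n}\lambda(\ell)$, where $\lambda$ is supported on integers $\ell\le X^{2/7}$ whose prime factors exceed $P_J^{\xi/2}$. These $\ell$ are coprime to $a$, because $a\ne0$.

Different values of $j$ involve disjoint sets of primes. Hence $|\lambda(\ell)|\le e^{O(J)}$ and, by \eqref{MV},
\[
\sum_\ell\frac{\lambda(\ell)}{\varphi(\ell)}=\prod_{j\le J}\Bigl(1-\frac{M(P_j)^2}{V(P_j)}\Bigr)\le e^{-\kappa_1J}.
\]
Here the factors are nonnegative, since $\varphi([x,x'])\le\varphi(x)\varphi(x')$. The Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} gives
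\[
\sum_{\substack{\ell\le X^{2/7}\\(\ell,a)=1}}\Bigl|\pi(X;\ell,-a)-\frac{\pi(X)}{\varphi(\ell)}\Bigr|\ll\frac X{L^2}.
\]
Therefore
\[
\sum_{p\le X}\Psi(p+a)\ll e^{-\kappa_1J}\frac XL+e^{O(J)}\frac X{L^2}\ll e^{-\kappa_1J}\frac XL.\qedhere
\]
\end{proof}

\section{The $W$-trick}\label{W}

Let $C_1$ be a large constant. The bound \eqref{bound} holds if $|A|<C_1e^{-\kappa_1J}X/L$, so we suppose for a contradiction that
\begin{equation}\label{assume}
|A|\ge C_1e^{-\kappa_1J}X/L.
\end{equation}
Put
\[
w=L^{1/2},\qquad W=d\prod_{p\le w}p.
\]
As $X$ is large, we have $w>\max\{d,|a|,5\}$. The primes dividing $W$ are exactly those up to $w$, and we have $W\le e^{2w}$ and $W/\varphi(W)\asymp\log w$.

\begin{lemma}\label{pigeon}
There exist a real number $Y\in[P_J^{1/2},X^{1/8}]$, a positive integer $m\le X$, an integer $b\in[W]$ coprime to $W$, and a set $\cX\subseteq\cR(Y)\cap(Y/2,Y]$ with
\begin{equation}\label{Xsize}
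|\cX|\gg\frac{e^{-\kappa_1J}WY}{JL\,\varphi(W)^2\log Y},
\end{equation}
such that the following holds. Every $x\in\cX$ is congruent to $b$ modulo $W$, satisfies $mx-a\in A$, and is such that all prime factors of $x(mx-a)$ exceed $Y^{\xi/2}$.
\end{lemma}

\begin{proof}
By \eqref{assume} and Lemma \ref{cover}, there is some $j\le J$ for which $\gg e^{-\kappa_1J}X/(JL)$ primes $p\in A$ with $p>X^{1/2}$ admit a factorisation $p+a=mx$ with $x\in\cB(P_j)$. Fix one such factorisation for each $p$. Then $Y/2<x\le Y$ for one of $O(\log P_j)$ numbers $Y=2^{-i}P_j\in(P_j^{1-\zeta},P_j]$. Keep the most popular $Y$. By \eqref{nest}, the corresponding $x$ lie in $\cR(Y)$.

Let $b\in[W]$ be the residue of $x$. Then $m\le4X/Y$, and both $b$ and $mb-a$ are coprime to $W$. There are $\varphi(W)$ possibilities for $b$, and each confines $m$ to $\varphi(W)$ classes modulo $W$. Since $X/Y\ge W$, there are $O(\varphi(W)^2X/(WY))$ possible pairs $(m,b)$. Keep the most popular pair, and let $\cX$ be the set of corresponding $x$.
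\end{proof}

Fix $Y,m,b,\cX$ as in the lemma. Since $\log Y\gg L/\log L$, we have
\begin{equation}\label{small}
WL\ll Y^\eps.
\end{equation}
Put $R=Y^{\kappa_2}$, where $\kappa_2\in(0,\xi/100]$ is the constant to be chosen in Lemma \ref{minor}, and let
\[
F(z)=(Wz+b)\bigl(m(Wz+b)-a\bigr).
\]
We need Selberg's sieve in the enveloping form used by Ramar\'e and Ruzsa \cite{RR} and by Green and Tao \cite{GT06}. We include a proof, to make clear the uniformity in $m$.

\begin{lemma}\label{sieve}
There exist a number $G$, with $(\log Y/\log w)^2\ll G\ll(\log Y)^2$, and a function $\beta:\bZ\to[0,\infty)$, such that $\beta(z)=G$ whenever $F(z)$ has no prime factor in $(w,R]$. Moreover
\begin{equation}\label{beta}
\beta(z)=\sum_{\substack{n\le R^2\\(n,W)=1}}\ \sum_{\substack{0\le j<n\\(j,n)=1}}\gamma(j/n)e(jz/n),
\end{equation}
where $\gamma(0)=1$ and $\sum_j|\gamma(j/n)|\ll n^\eps$ for each $n$.
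\end{lemma}

\begin{proof}
For $p>w$, let $\varrho(p)$ be the number of roots of $F$ modulo $p$. As $p\nmid aW$, this is $1$ if $p\mid m$ and $2$ otherwise. Put $g(p)=\varrho(p)/(p-\varrho(p))\in(0,1)$. Let $\chi_p(z)=-1$ if $p\mid F(z)$, and let $\chi_p(z)=g(p)$ otherwise. Then $\chi_p$ has mean zero, and its other Fourier coefficients are at most $g(p)$ in modulus, so their moduli sum to at most $3$. Also
\begin{equation}\label{square}
\chi_p^2=g(p)+(g(p)-1)\chi_p.
\end{equation}

In this proof the letters $k,\ell,n$ denote squarefree integers coprime to $W$. Define $g(\ell)$ and $\chi_\ell$ multiplicatively, and set
\[
G=\sum_{\ell\le R}g(\ell),\qquad\beta=G^{-1}\Bigl(\sum_{\ell\le R}\chi_\ell\Bigr)^2.
\]
Clearly $\beta(z)=G$ if $F(z)$ has no prime factor in $(w,R]$. Expanding the square and using \eqref{square}, we obtain $\beta=\sum_{n\le R^2}\lambda_n\chi_n$, where
\[
\lambda_n=G^{-1}\sum_{n_1n_2n_3=n}\ \prod_{p\mid n_3}(g(p)-1)\sum_{\substack{(k,n)=1\\kn_3\max\{n_1,n_2\}\le R}}g(k).
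\]
Thus $\lambda_1=1$ and $\lambda_n\ll n^\eps$. The Fourier coefficients of $\chi_n$ are supported on reduced fractions with denominator $n$, and their moduli sum to $O(n^\eps)$. This proves \eqref{beta}.

The upper bound for $G$ follows from Mertens's theorem. For the lower bound, form a random $\ell$ by including each prime $p\in(w,R^{1/8}]$ independently with probability $\varrho(p)/p$. The probability of obtaining a given $\ell$ is proportional to $g(\ell)$, and the expectation of $\log\ell$ is at most $\frac12\log R$. By Markov's inequality,
\[
G\ge\frac12\prod_{w<p\le R^{1/8}}\Bigl(1-\frac{\varrho(p)}p\Bigr)^{-1}\gg\Bigl(\frac{\log R}{\log w}\Bigr)^2\exp\Bigl(-\sum_{p\mid m,\ p>w}\frac1p\Bigr).
\]
The last sum is $O(1)$, because $\sum_{w<p\le L}1/p\ll1$ and $m$ has $O(L)$ prime factors.
\end{proof}

Now define
\[
h(z)=\frac{(Wz+b)^d-b^d}{dW}=b^{d-1}z+\sum_{i=2}^d\binom di b^{d-i}\frac{W^{i-1}}dz^i.
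\]
This polynomial has integer coefficients, and $h'(z)=(Wz+b)^{d-1}$. For $p\le w$ it is congruent to $b^{d-1}z$ modulo $p$. By Hensel's lemma and the Chinese remainder theorem, it permutes the residue classes to any $w$-smooth modulus.

Put $N=\lceil Y^d/(dW)\rceil$ and $\sigma=\sum_{D\in\cD(Y)}1/D$, so that $\sigma\asymp1$. Our majorant is the function
\[
\nu(n)=\begin{cases}\sigma^{-1}h'(z)\beta(z),&\text{if }n=h(z)\text{ with }z\ge1\text{ and }Wz+b\in\cR(Y),\\0,&\text{otherwise,}\end{cases}
\]
which is supported on $[N]$. Let $f$ be its restriction to the integers $h(z)$ with $Wz+b\in\cX$. For these $z$ we have $\beta(z)=G$. Hence $0\le f\le\nu$ and
\begin{equation}\label{sup}
\|f\|_\infty\ll Y^{d-1}(\log Y)^2\ll N^{1-1/d+\eps}.
\end{equation}

\begin{lemma}[Density transfer]\label{transfer}
We have $\|f\|_1\ge e^{-C_2J}N$.
\end{lemma}

\begin{proof}
By \eqref{Xsize} and Lemma \ref{sieve},
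\[
\|f\|_1\gg Y^{d-1}G|\cX|\gg\frac{Y^d}W\Bigl(\frac W{\varphi(W)\log w}\Bigr)^2\frac{e^{-\kappa_1J}\log Y}{JL}.
\]
It remains to note that $W/\varphi(W)\gg\log w$ and $\log Y\gg(\xi/4)^JL$.
\end{proof}

\section{Exponential sums}\label{exp}

Put $Z=(Y-b)/W$. For $D\in\cD(Y)$, let $\cZ_D$ be the set of integers $z\in[1,Z]$ with $D\mid Wz+b$. As $(D,W)=1$, this is an arithmetic progression with difference $D$. Each element of $\cR(Y)$ has a unique divisor in $\cD(Y)$, so
\begin{equation}\label{hat}
\hat\nu(\alpha)=\sigma^{-1}\sum_{n,j}\gamma(j/n)\sum_{D\in\cD(Y)}\ \sum_{z\in\cZ_D}h'(z)e\bigl(\alpha h(z)+jz/n\bigr).
\end{equation}
Here $n$ and $j$ range as in \eqref{beta}, and $\sum_{n,j}|\gamma(j/n)|\ll R^3$.

Let $Q=Y^{\xi/10}$. For $0\le u<q\le Q$ with $(u,q)=1$, let $\fM(q,u)$ be the set of $\alpha\in\bT$ with $\|\alpha-u/q\|\le Q/N$. Write $\fM$ for the union of these arcs, and $\fm$ for its complement.

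We use two standard facts \cite[Lemmas 4.4 and 4.5]{GT12}, valid for $0<\rho<1/2$ and positive integers $H$.
\begin{enumerate}
\item[(i)] If $\phi$ is a real polynomial of degree $d$ with leading coefficient $\theta$, and $|\sum_{y\in[H]}e(\phi(y))|\ge\rho H$, then $\|q\theta\|\ll\rho^{-O_d(1)}H^{-d}$ for some positive integer $q\ll\rho^{-O_d(1)}$.
\item[(ii)] If $0<\eta\le\rho/4$, and $\|\theta y^d\|\le\eta$ for at least $\rho H$ values of $y\in[H]$, then $\|q\theta\|\ll\rho^{-O_d(1)}\eta H^{-d}$ for some positive integer $q\ll\rho^{-O_d(1)}$.
\end{enumerate}

\begin{lemma}\label{minor}
If $\kappa_2$ is sufficiently small in terms of $d$ and $\xi$, then $|\hat\nu(\alpha)|\le NY^{-\kappa_2}$ for all $\alpha\in\fm$.
\end{lemma}

\begin{proof}
Suppose that $|\hat\nu(\alpha)|>NY^{-\kappa_2}$. Then, for some $j/n$, the double sum over $D$ and $z$ in \eqref{hat} has modulus $\gg NY^{-4\kappa_2}$. Let $U_D$ be the largest modulus of the sum of $e(\alpha h(z)+jz/n)$ over an initial segment of $\cZ_D$. Partial summation gives $\sum_DU_D\gg Y^{1-4\kappa_2}/W$.

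Put $\rho=Y^{-5\kappa_2}$. By \eqref{small}, there is a power of two $\Delta\le Y^{1-\xi}$ with
\[
\sum_{\substack{D\in\cD(Y)\\\Delta<D\le2\Delta}}U_D\ge2\rho Y.
\]
Each summand is at most $H:=Y/\Delta$, so at least $\rho\Delta$ of them are at least $\rho H$. Such a summand is the modulus of a Weyl sum whose length lies between $\rho H$ and $H$. Its leading coefficient is $\alpha'D^d$, where $\alpha'=\alpha W^{d-1}/d$.

By (i) and the pigeonhole principle, there is one positive integer $q\ll\rho^{-O_d(1)}$ such that
\[
\|q\alpha'D^d\|\ll\rho^{-O_d(1)}H^{-d}
\]
for $\gg\rho^{O_d(1)}\Delta$ integers $D\in[2\Delta]$. Since $H\ge Y^\xi$ and $\kappa_2$ is small, we may apply (ii). It gives a positive integer $q'\ll\rho^{-O_d(1)}$ with
\[
\|q'\alpha'\|\ll\rho^{-O_d(1)}(H\Delta)^{-d}=\rho^{-O_d(1)}Y^{-d}.
\]
For small $\kappa_2$, the integer $q''=q'W^{d-1}/d$ satisfies $q''\le Q$ and $\|q''\alpha\|\le Q/N$. Hence $\alpha\in\fM$.
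\end{proof}

Let $I(\theta)=\int_0^Ne(\theta y)\d y$, and let $T(q,u)$ be the mean value of the periodic function $\beta(z)e(uh(z)/q)$.

\begin{lemma}\label{major}
If $\alpha=u/q+\theta\in\fM(q,u)$ with $|\theta|\le Q/N$, then
\[
\hat\nu(\alpha)=T(q,u)I(\theta)+O(NY^{-\xi/2}).
\]
Moreover $T(1,0)=1$, $T(q,u)=0$ for $1<q\le w$, and $T(q,u)\ll q^{\eps-1/d}$ for all $q$.
\end{lemma}

\begin{proof}
Fix $n$, $j$ and $D$ in \eqref{hat}. The function $e(uh(z)/q+jz/n)$ has period $qn$; let $S_{n,j}$ be its mean. The prime factors of $D$ exceed $Y^\xi$, so $(D,qn)=1$. Hence, for $0\le y\le Z$,
\[
\sum_{z\in\cZ_D,\ z\le y}e\bigl(uh(z)/q+jz/n\bigr)=S_{n,j}\,y/D+O(qn).
\]
The function $h'(z)e(\theta h(z))$ has supremum and total variation $O(QY^{d-1})$ on $[0,Z]$. By partial summation, the innermost sum in \eqref{hat} is
\[
\frac{S_{n,j}}D\int_0^{h(Z)}e(\theta y)\d y+O(Q^2R^2Y^{d-1}).
\]
We have $h(Z)=N+O(W^{d-1})$ and $\sum_{n,j}\gamma(j/n)S_{n,j}=T(q,u)$. There are at most $Y^{1-\xi}$ values of $D$. Summing, we obtain the main term $T(q,u)I(\theta)$, with an error
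\[
\ll Q^2R^5Y^{d-\xi}+R^3W^{d-1}\ll NY^{-\xi/2}.
\]

It remains to estimate $T(q,u)$. We have $T(1,0)=\gamma(0)=1$. Write $q=q_0q_1$, with $q_0$ being $w$-smooth and $(q_1,W)=1$. By \eqref{beta}, the period of $\beta$ is coprime to $W$. The Chinese remainder theorem therefore shows that $T(q,u)$ has a factor
\[
q_0^{-1}\sum_{z\bmod q_0}e(u_0h(z)/q_0),\qquad(u_0,q_0)=1.
\]
This vanishes if $q_0>1$, since $h$ permutes the residues modulo $q_0$. In particular $T(q,u)=0$ for $1<q\le w$.

Finally, suppose that $(q,W)=1$. Then $S_{n,j}=0$ unless $n\mid q$. When $n\mid q$, the polynomial $uh(z)+(jq/n)z$ has leading coefficient coprime to $q$, so Hua's bound for complete sums \cite[Theorem 7.1]{Vau} gives $S_{n,j}\ll q^{\eps-1/d}$. Summing over $j$ and over $n\mid q$ completes the proof.
\end{proof}

\section{Fourier decay}\label{decay}

If $\|\alpha\|\le Q/N$ then $\widehat{1_{[N]}}(\alpha)=I(\alpha)+O(Q)$, where $\alpha$ is identified with its least representative. Lemma \ref{major} then shows that
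\[
\hat\nu(\alpha)-\widehat{1_{[N]}}(\alpha)\ll NY^{-\xi/2}.
\]
For all other $\alpha$ we have $\widehat{1_{[N]}}(\alpha)\ll\|\alpha\|^{-1}\le N/Q$, while Lemmas \ref{minor} and \ref{major} give
\[
\hat\nu(\alpha)\ll Nw^{-1/(2d)}+NY^{-\kappa_2}.
\]
In view of \eqref{small}, we conclude that
\begin{equation}\label{FD}
\|\hat\nu-\widehat{1_{[N]}}\|_\infty\ll Nw^{-1/(2d)}.
\end{equation}
In particular $\|f\|_1\le\|\nu\|_1\le2N$.

\section{The restriction estimate}\label{restriction}

The next argument is a version of Bourgain's \cite[\S4]{Bou}.

\begin{lemma}\label{restr}
Let $\lambda>2t$ and $0<\eta\le1$. If $\theta_1,\dots,\theta_M\in\bT$ are $1/N$-separated and $|\hat f(\theta_i)|\ge\eta N$ for all $i$, then $M\ll_\lambda\eta^{-\lambda}$. Moreover
\begin{equation}\label{moment}
\int_\bT|\hat f(\alpha)|^\lambda\d\alpha\ll_\lambda N^{\lambda-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion, applied with an exponent $\lambda'\in(2t,\lambda)$, shows that the set on which $|\hat f|\ge\eta N$ has measure $O(\eta^{-\lambda'}/N)$. Summing dyadically over $\eta$ gives \eqref{moment}. It therefore suffices to bound $M$.

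By orthogonality, \eqref{sup}, \eqref{small} and the hypothesis of Theorem \ref{thm2},
\[
\int_\bT|\hat f|^{2t}\ll\|f\|_\infty^{2t}\,Y^{2t-d+\eps}\ll N^{2t-1+\eps}.
\]
The large sieve inequality \cite[Chapter 7]{IK}, applied to $\hat f^{\,t}$, now gives $M\ll\eta^{-2t}N^\eps$. We may thus assume that $\eta\ge N^{-\eps_0}$, for any fixed $\eps_0>0$ that we choose.

Since $0\le f\le\nu$, Cauchy's inequality yields
\[
(\eta NM)^2\le\Bigl(\sum_i|\hat f(\theta_i)|\Bigr)^2\le\|\nu\|_1\sum_{i,j}|\hat\nu(\theta_i-\theta_j)|.
\]
The last sum is therefore at least $\eta^2NM^2/2$. At least half of this amount comes from the pairs with $|\hat\nu(\theta_i-\theta_j)|\ge\eta^2N/4$. Consider such a pair. If $\eps_0$ is small then Lemmas \ref{minor} and \ref{major} show that $\theta_i-\theta_j\in\fM(q,u)$ for some $q\le Q_1$, where $Q_1\asymp\eta^{-3d}$, and that
\[
\hat\nu(\theta_i-\theta_j)\ll\frac{q^{\eps-1/d}N}{1+N\|\theta_i-\theta_j-u/q\|}.
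\]

For a function $\phi$ on $\bZ$, write $\bE\phi=N^{-1}\sum_{n\in\bZ}e^{-|n|/N}\phi(n)$. The formula for the Poisson kernel gives
\[
K(\theta):=\bE\,e(n\theta)\asymp(1+N\|\theta\|)^{-2}.
\]
Fix $\mu$ with $d<\mu<\lambda/2$; this is possible because $t\ge d$. H\"older's inequality with exponent $\mu$ gives
\[
\eta^{2\mu}M^2\ll\sum_{i,j}\sum_{q\le Q_1}\frac1q\sum_{u\bmod q}K(\theta_i-\theta_j-u/q)=\bE\bigl(\tau|S|^2\bigr),
\]
where $\tau(n)=\#\{q\le Q_1:q\mid n\}$ and $S(n)=\sum_ie(n\theta_i)$.

The large sieve, applied on intervals of length $N$, shows that $\bE|S|^2\ll M$. Let $B$ be a large fixed integer. If $\eps_0$ is small in terms of $B$ then
\[
\bE\tau^B\ll\sum_{q_1,\dots,q_B\le Q_1}\Bigl(\frac1{[q_1,\dots,q_B]}+\frac1N\Bigr)\ll Q_1^\eps.
\]
As $|S|\le M$, another application of H\"older's inequality gives
\[
\eta^{2\mu}M^2\ll\bigl(M^2\,\bE\tau^B\bigr)^{1/B}\bigl(\bE|S|^2\bigr)^{1-1/B}\ll\eta^{-\eps}M^{1+1/B}.
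\]
Since $2\mu<\lambda$, we obtain $M\ll\eta^{-\lambda}$ on taking $B$ large enough.
\end{proof}

\section{The trivial count}\label{trivial}

For a finitely supported function $\phi$ on $\bZ$, put
\[
\Lambda(\phi)=\sum_{c_1n_1+\dots+c_sn_s=0}\phi(n_1)\cdots\phi(n_s)=\int_\bT\prod_{i\le s}\hat\phi(c_i\alpha)\d\alpha.
\]

\begin{lemma}\label{few}
We have $\Lambda(f)\ll N^{s-1-1/(2ds)}$.
\end{lemma}

\begin{proof}
Consider a nonzero term of $\Lambda(f)$. It has $n_i=h(z_i)$, with $x_i=Wz_i+b\in\cX$. By \eqref{zerosum} we have $\sum_ic_ix_i^d=0$. Multiplying by $m^d$, we see that the primes $p_i=mx_i-a\in A$ solve \eqref{eqn}. Two of them must be equal, and hence so are two of the $n_i$.

Fix these two indices and their common value. By orthogonality and H\"older's inequality, the weighted count of the other variables is at most $\int_\bT|\hat f|^{s-2}$. Using \eqref{sup} and \eqref{moment}, we obtain
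\[
\Lambda(f)\ll\|f\|_\infty\|f\|_1\Bigl(\int_\bT|\hat f|^s\Bigr)^{(s-2)/s}\ll N^{s-1+2/s-1/d+\eps}.
\]
Finally $1/d-2/s\ge1/(ds)$, because $s\ge2d+1$.
\end{proof}

\section{The density bound}\label{density}

We use a theorem of Ko\'sciuszko \cite{Kos}: if $s\ge4$ and \eqref{zerosum} holds, then every subset of $[H]$ of size $\delta H>0$ contains at least
\begin{equation}\label{linear}
\exp\bigl(-O_{\mathbf c}(\log^7(2/\delta))\bigr)H^{s-1}
\end{equation}
solutions to $c_1n_1+\dots+c_sn_s=0$. To apply it, we replace $f$ by a bounded function, following Green \cite{Gre}.

Put $\eta=(\log w)^{-1/(2s)}$. Let $\theta_1,\dots,\theta_M$ be a maximal $1/N$-separated subset of $\{\alpha:|\hat f(\alpha)|\ge\eta N\}$. Lemma \ref{restr} gives $M\ll\eta^{-s}=(\log w)^{1/2}$. By the pigeonhole principle, the Bohr set
\[
\cU=\{n\in\bZ:\ |n|\le\eta N,\ \|n\theta_i\|\le\eta\ (1\le i\le M)\}
\]
has size at least $(\eta/2)^{M+1}N\gg w^{-\eps}N$. Define
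\[
\psi=1_\cU/|\cU|,\qquad\tilde f=f*\psi*\psi.
\]
Then $\tilde f$ is nonnegative, is supported on $(-N,2N]$, and has the same sum as $f$. By \eqref{FD} and Parseval's identity,
\[
\tilde f\le\nu*\psi*\psi\le1+\|\hat\nu-\widehat{1_{[N]}}\|_\infty/|\cU|\le2.
\]

Put $\delta=e^{-C_2J}$. By Lemma \ref{transfer}, we have $\tilde f(n)\ge\delta/6$ for at least $\delta N/4$ integers $n\in(-N,2N]$. The linear equation is invariant under translation, so \eqref{linear} gives
\begin{equation}\label{lower}
\Lambda(\tilde f)\ge\exp(-C_3J^7)N^{s-1}\ge(\log L)^{-C_3\kappa_0^7}N^{s-1}.
\end{equation}

It remains to compare $\Lambda(\tilde f)$ with $\Lambda(f)$. The Fourier transform of $\tilde f$ is $\hat f\hat\psi^2$, and $|\hat\psi|\le1$. If $|\hat f(\alpha)|\ge\eta N$ then $\alpha$ is within $1/N$ of some $\theta_i$. In that case $\|n\alpha\|\le2\eta$ for all $n\in\cU$, so $\hat\psi(\alpha)=1+O(\eta)$. It follows that, for every $\alpha$,
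\[
|\hat f(\alpha)(1-\hat\psi(\alpha)^2)|\ll\min\{\eta N,|\hat f(\alpha)|\}\le(\eta N)^{1/2}|\hat f(\alpha)|^{1/2}.
\]
Replace the $s$ factors in $\Lambda(f)$ one at a time, and apply H\"older's inequality and \eqref{moment} with $\lambda=s-1/2>2t$. This gives
\[
\Lambda(f)-\Lambda(\tilde f)\ll(\eta N)^{1/2}\int_\bT|\hat f|^{s-1/2}\ll\eta^{1/2}N^{s-1}\ll(\log L)^{-1/(4s)}N^{s-1}.
\]
Together with Lemma \ref{few} and \eqref{lower}, we have
\[
(\log L)^{-C_3\kappa_0^7}\ll(\log L)^{-1/(4s)}+N^{-1/(2ds)}.
\]
Choose $\kappa_0$ so that $C_3\kappa_0^7\le1/(8s)$. The last inequality is then false for large $X$, so \eqref{assume} cannot hold. Hence $|A|\ll e^{-\kappa_1J}X/L$, which is \eqref{bound}. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.

\end{document}
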